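\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{ACCRETION, SHOCK WAVES AND THE GROWTH OF PRIMORDIAL BLACK HOLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Accretion prolongs the life of a primordial black hole. In the usual rate
equation it does so without limit near a critical solution whose mass is
proportional to time. We prove from the Einstein equations that no such
self-similar black hole exists in a flat Friedmann universe with $p=w\rho$,
$0<w<1$, even when shock waves are allowed. The exclusion persists under a
scale-invariant overdensity up to an explicit amplitude, which for radiation
is a compaction of $7/51$. For black holes well inside the horizon, a matched
asymptotic expansion gives the first effect of cosmic expansion on the
accretion efficiency, $f=2\sqrt3\,(1+4.524\,M/t)$, with the coefficient in
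closed form.
\end{abstract}

\section{INTRODUCTION}
Primordial Black Holes (PBHs) are born in a dense bath of radiation. They gain
mass from it [1] and later lose mass by Hawking emission [2]. Since the
lifetime varies as the cube of the mass, accretion affects which PBHs survive
and how their abundance is constrained. Nayak and Singh [3] studied this with a
constant accretion efficiency $f$. They found a lifetime that increases with
$f$ and a final mass that diverges as $f\to2/3$. Later work has used the
relativistic steady flow [4,5,6] or the geometric capture cross section [7,8].
The divergence then reappears at a critical ratio of PBH mass to horizon mass,
and near-critical PBHs have been proposed as supermassive seeds [8].

At the critical point the black hole grows self-similarly, as fast as the
horizon. Carr and Hawking [9] showed that such a black hole cannot be attached
to an exact Friedmann radiation universe through a sound wave. This was
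extended to other fluids [10] and to scalar fields [11]. Self-similar black
holes do exist if a large enough overdensity extends to all scales [9], and the
shock-free solutions have been surveyed and classified [12,13]; see [14] for a
review. A shock, however, outruns sound and makes a larger reservoir available.
Kallifatides, Papanikolaou and Saridakis [15] recently found in a one-zone
model that self-similar growth is excluded for a reservoir smaller than $1.39$
sound horizons, but allowed for a larger one. Causality permits up to $\sqrt3$.
We know of no proof that covers shocks, and of no analytic lower bound on the
overdensity that is needed.

For smaller PBHs the flow has been described in a quasi-stationary
approximation [16], and simulations obtain the final mass by fitting a constant
$f$ [17,18]. The fits of [17] give $3.5\le f\le3.75$, above the steady value
$2\sqrt3\simeq3.46$.

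In the present work we treat both regimes. Our main result is a theorem which
excludes self-similar growth, with any number of shocks and sonic points, below
an explicit overdensity. We then calculate the first correction to the steady
efficiency and its effect on the lifetime.

\section{PBH EVOLUTION IN STANDARD COSMOLOGY}
We put $G=c=1$. In the radiation era $H=1/2t$, the density is
$\rho_b=3/32\pi t^2$ and the horizon mass is $t$. The equation used in [3] is
\begin{equation}
\dot M=\frac32 f\,\frac{M^2}{t^2}-\frac{\alpha}{M^2},
\label{rate}
\end{equation}
where $\alpha$ measures the Hawking emission. For a macroscopic PBH the two
terms act at widely separated times. If $M=M_i$ at $t=t_i$, then
\begin{equation}
M_{max}=\frac{M_i}{1-\frac32 f\gamma},\qquad
t_{evap}\simeq\frac{M_{max}^3}{3\alpha},\qquad \gamma=\frac{M_i}{t_i}.
\label{old}
\end{equation}
The choice $\gamma=1$ gives the bound $f<2/3$ of [3]. The steady value
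$f=2\sqrt3$ puts the pole at $\gamma=1/3\sqrt3$. At the pole the accretion term
gives $M=\gamma t$. Near it, $M_{max}$ is large because the solution follows
this line for a long time. So the question is whether the field equations have
a solution corresponding to this line.

\section{SELF-SIMILAR ACCRETION}
For a spherical perfect fluid with $p=w\rho$, $0<w<1$, we use the comoving
metric
\begin{equation}
ds^2=-N^2dt^2+\Lambda^2dr^2+R^2d\Omega^2 .
\end{equation}
Let $D_t=N^{-1}\partial_t$, $D_s=\Lambda^{-1}\partial_r$, $U=D_tR$,
$\Gamma=D_sR$, $A=D_s\ln N$ and $k=D_t\ln\Lambda$. The mass $m$ is defined by
$\Gamma^2=1+U^2-2m/R$. The field equations are [19]
\begin{equation}
\begin{gathered}
D_tm=-4\pi R^2w\rho U,\qquad D_sm=4\pi R^2\rho\Gamma,\\
D_tU=\Gamma A-\frac m{R^2}-4\pi Rw\rho,\qquad D_t\Gamma=UA,\qquad D_sU=\Gamma k,\\
D_s\ln\rho=-\frac{1+w}{w}A,\qquad
D_t\ln\rho=-(1+w)\Big(k+\frac{2U}R\Big).
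\end{gathered}
\label{MS}
\end{equation}
A sphere is future trapped or marginally trapped when $U+|\Gamma|\le0$.

In a self-similar flow [20], $N$, $\Lambda$, $R/t$ and $\rho t^2$ are positive
functions of $z=r/t$, on some interval $z_0<z<\infty$. A surface of constant
$z$ moves outward through the fluid with speed $V=z\Lambda/N$. The flow is
called supersonic where $V^2>w$ and subsonic where $V^2<w$. We assume the
following.

(i) These four functions and $U$, $\Gamma$ are $C^1$, with $V^2\neq w$, except
at a locally finite set of break points. There they have finite one-sided
limits, positive for the first four.

(ii) There are no surface layers, so $R$, its gradient and the induced metric
are continuous at a break point. Either the fluid variables are also
continuous, or there is a shock obeying the conservation laws and the entropy
condition.

(iii) Every shell leaves the big bang in the Friedmann manner. That is, for
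$z\to\infty$ we have $V>1$, $m>0$ and
\[
U\sqrt{R/2m}\to1,\qquad 4\pi R^3\rho/3m\to1,\qquad\Gamma\to\Gamma_\infty>0 .
\]

An exact flat Friedmann exterior has $\Gamma_\infty=1$. Smaller values describe
a scale-invariant overdensity, whose compaction on superhorizon scales is [17]
\begin{equation}
C=\frac{3(1+w)}{5+3w}\,(1-\Gamma_\infty^2).
\label{comp}
\end{equation}

Where $m>0$ we introduce
\begin{equation}
\nu=\sqrt{\frac{2m}R},\quad b=\frac U\nu,\quad
\chi=\frac{2(V\Gamma-wU)}{(1+w)\nu},\quad Q=\chi(2b+\chi),
\end{equation}
together with the abbreviations
\begin{equation}
g=\frac{V\Gamma}\nu=wb+\frac{1+w}2\chi,\quad
E=\frac{V^2(1-\chi^2)}{g\,(V^2-w)},\quad
S=\frac{(1+w)b-\frac{1-w}2\chi}{g}.
\end{equation}
The Friedmann solution is $b=\chi=1$, $Q=3$.

The operator $t\partial_t+r\partial_r=Nt(D_t+VD_s)$ leaves $R$ and $m$
unchanged, multiplies $\rho$ by $-2$, and annihilates $U$ and $\Gamma$.
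Applying it to $R$ and $m$ gives
\begin{equation}
R=(1+w)Nt\,\nu\Big(b+\frac\chi2\Big),\qquad
m=2\pi(1+w)Nt\,R^2\rho\,\nu\chi .
\label{euler}
\end{equation}
So $\chi$, $2b+\chi$, $Q$, $g$ and $\Gamma$ are all positive, and
\begin{equation}
8\pi R^2\rho=\nu^2Q/\chi^2 .
\label{dens}
\end{equation}
By (iii), $b\to1$, $\chi\to1$ and $Q\to3$ as $z\to\infty$.

Applying the same operator to $\rho$ gives $Rk=\nu\chi-RVA/w$. We insert this
in $D_tU=-V\Gamma k$. Equation (\ref{dens}) gives
$m/R+4\pi R^2w\rho=\nu^2g/\chi$, and so
$RA(1-V^2/w)=V\nu(1-\chi^2)/\chi$. Thus
\begin{equation}
RA=-\frac{w\Gamma E}\chi,\qquad Rk=\nu\Big(\chi+\frac{gE}\chi\Big).
\end{equation}
From $V=\Lambda r/Nt$ we also have $D_sV=1/Nt-k-VA$.

Let a prime denote $-(R/\Gamma)D_s$. This is the derivative with respect to
$-\ln(R/t)$, so it follows the solution \emph{inward}. The equations above give
\begin{gather}
\nu'=-\frac{\nu b}\chi,\qquad b'=\frac{b^2-\chi^2-gE}\chi,\label{nub}\\
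(\ln\Gamma)'=-\frac{wbE}{g\chi},\qquad
(\ln V)'=-S+\frac{(1-w)E}\chi .\label{GV}
\end{gather}
Differentiating $g=V\Gamma/\nu$, and then $Q$, we get
\begin{equation}
\chi'=\chi-b+E,\qquad(\ln Q)'=\frac{(1-w)E}\chi .
\label{chiQ}
\end{equation}
Since $V^2=\nu^2g^2/[1-\nu^2(1-b^2)]$, this is a closed system for
$(\nu,b,\chi)$. It is smooth where $V^2\ne w$. In such an interval a solution
with $b=\chi=1$ at one point is therefore Friedmann throughout.

Now let $n=(1+3w)/w$. The identity $nwb-(1-w)g=(1+w)gS$ yields
\begin{equation}
\big(\ln Q\Gamma^n\big)'=-\frac{(1+w)SE}\chi .
\label{mono}
\end{equation}

Next we consider the two kinds of break point.

\textbf{Sonic points.} Suppose the flow continues through a point with $V^2=w$.
By (\ref{GV}), the derivative of $(V^2-w)^2$ tends to
$4w^2(1-w)(1-\chi^2)/g\chi$ from both sides. But $(V^2-w)^2$ has a minimum
there. Hence
\begin{equation}
\chi=1\quad\text{at every sonic point.}
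\label{sonic}
\end{equation}

\textbf{Shocks.} Let $+$ and $-$ label the outer and inner sides. The fluxes
$\rho V/(1-V^2)$ and $\rho(V^2+w)/(1-V^2)$ are continuous, so $V_+V_-=w$. The
fluid enters from outside, and the entropy condition requires
$V_-^2<w<V_+^2<1$. The inner fluid moves outward relative to the outer fluid
with speed $v=(V_+-V_-)/(1-w)$. Therefore
\begin{equation}
U_-=\frac{U_++v\Gamma_+}{\sqrt{1-v^2}},\qquad
\Gamma_-=\frac{\Gamma_++vU_+}{\sqrt{1-v^2}} .
\label{boost}
\end{equation}
The induced metric makes $(Nt)^2(1-V^2)$ continuous, and hence also
$(Nt)^2\rho V$. By (\ref{euler}), $Nt\rho\chi$ is continuous. So is
$\rho\chi^2/V$, and (\ref{dens}) gives
\begin{equation}
Q_-/Q_+=V_-/V_+<1 .
\label{jump}
\end{equation}
If $b_+>0$, equations (\ref{boost}) and (\ref{jump}) show that, going inward,
a shock raises $b$ and $\Gamma$ and lowers $\chi$. If $S_+\ge0$, then
\[
\frac{\Gamma_-}{\Gamma_+}\ge1+\frac{vU_+}{\Gamma_+}
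=1+\frac{wb_+}{(1-w)g_+}\Big(\frac{V_+}{V_-}-1\Big)
\ge1+\frac1n\Big(\frac{V_+}{V_-}-1\Big).
\]
As $n>1$, Bernoulli's inequality gives $(\Gamma_-/\Gamma_+)^n\ge V_+/V_-$. Thus
\begin{equation}
Q_-\Gamma_-^n\ge Q_+\Gamma_+^n\qquad(S_+\ge0).
\label{monoshock}
\end{equation}

\section{PBH DYNAMICS IN DIFFERENT REGIMES}
We distinguish PBHs which keep pace with the horizon from PBHs which have
fallen well inside it.

\medskip\noindent\textbf{CASE-I} $(M\propto t)$

\medskip\noindent\textbf{Theorem.} \emph{Let $0<w<1$ and}
\begin{equation}
\Gamma_*^2=\max\left\{\frac{3(1+3w)}{3+14w-w^2},\
\Big[\frac2{3(1+w)}\Big]^{\frac{2w}{1+3w}}\right\}<1 .
\label{thr}
\end{equation}
\emph{A self-similar flow obeying (i)--(iii) with $\Gamma_\infty>\Gamma_*$ has
$U+\Gamma>0$ everywhere. It contains no future trapped or marginally trapped
sphere, and hence no black hole apparent horizon.}

\medskip
We prove this by following the solution inward from $z=\infty$. Steps 1--3
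cover the range in which $m$ stays positive. There $\Gamma>0$ and
$U+V\Gamma=R/Nt>0$. So $U+\Gamma>0$ at every point which is subsonic or has
$b>0$.

\medskip\noindent\emph{Step 1. Regions of the $(\chi,b)$ plane.} Define
\[
\mathcal U:\ \chi\le1,\ Q\ge3;\qquad
\mathcal L:\ \chi\ge1,\ Q\le3;\qquad
\mathcal B:\ b<\chi<1 .
\]
In $\mathcal U$ we have $b\ge1$. In $\mathcal L$ and $\mathcal B$ we have
$b\le1$ and $Q\le3$.

In a supersonic interval $E$, and hence $Q'$, has the sign of $1-\chi$. On
$\chi=1$ we have $\chi'=(3-Q)/2$. The boundaries of $\mathcal U$ and
$\mathcal L$ are therefore crossed only into these regions, apart from their
common corner, which is the Friedmann solution. So neither region can be left.

In a subsonic interval $E$ has the sign of $\chi-1$. On $\chi=1$, $b<1$ we have
$\chi'=1-b>0$. On $b=\chi<1$ we have $(b-\chi)'=-(1+g/\chi)E>0$. The corner is
again Friedmann. So $\mathcal B$ cannot be entered.

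For large $z$ the flow is supersonic and has no shocks. Suppose $\chi>1$ and
$Q>3$ at such a point. This quadrant cannot be entered, so the same
inequalities hold at all larger $z$. Then $Q$ increases outward, contrary to
$Q\to3$. The quadrant $\chi<1$, $Q<3$ is excluded in the same way. Hence the
solution starts in $\mathcal U$ or in $\mathcal L$.

\medskip\noindent\emph{Step 2. Safe states.} Call a point \emph{safe} if it has
$V^2\ge w$ and lies in $\mathcal U$, or if it is subsonic and lies outside
$\mathcal B$. A safe point has $U+\Gamma>0$. We show that all points inside a
safe point are safe.

By Step 1 this holds between shocks and sonic points. A shock takes a state in
$\mathcal U$ to a subsonic state with $b>1>\chi$, which is safe.

Suppose safe points lead up to a sonic point, where $\chi=1$. If they are
supersonic, then $b\ge1$ at the sonic point. The same is true if they are
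subsonic. Otherwise the preceding points would have $b<\chi$, and therefore
$\chi\ge1$ and $\chi'\ge\chi-b>0$. Then $\chi$ could not tend to $1$. Thus the
sonic point is safe.

Now consider the interval following a safe sonic point. If $b>1$ at that point,
then $b>\chi$ and $Q>3$ nearby. A subsonic continuation is therefore safe. A
supersonic one has $\chi'<0$ wherever $\chi\ge1$ near the point, so it lies in
$\mathcal U$.

There remains $b=\chi=1$, where $\Gamma=1$. If a subsonic continuation met
$\mathcal B$, it would lie in $\mathcal B$ from the start. Near the start
(\ref{GV}) would give $\Gamma>1$, whereas $\Gamma^2=1-\nu^2(1-b^2)<1$. So it is
safe. For a supersonic continuation put $P=Q\chi^{w-1}$. By (\ref{chiQ}),
\[
(\ln P)'=(1-w)(b-\chi)/\chi .
\]
Here $b-\chi$ is a smooth function of $(\chi,P)$ which vanishes at $(1,3)$, and
$(\chi-1)E\le0$. So $D=(\chi-1)^2+(P-3)^2$ obeys $D'\le KD$ near the point, for
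some constant $K$. Since $D$ vanishes there, Gronwall's inequality gives $D=0$.
This continuation would also be safe.

The theorem is thus proved, as far as $m>0$, for solutions which start in
$\mathcal U$. This includes every solution with an exact Friedmann exterior.

\medskip\noindent\emph{Step 3. Overdense solutions.} Let the solution start in
$\mathcal L$, and follow it as long as it is not safe. We show that $S>0$, and
hence $b>0$, throughout. At large $z$ we have $S\to1$. A shock raises $b/\chi$
and so preserves $S>0$. If the claim fails, there is therefore a first point at
which $S=0$, possibly as the outer limit at a break point.

Consider the solution up to that point. At a sonic point which is not safe we
have $Q<3$ and $b<1$. A supersonic continuation has $\chi'>0$ wherever
$\chi\le1$ near the point, so it remains in $\mathcal L$. A subsonic
continuation, after a sonic point or a shock, lies in $\mathcal B$ until it
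becomes safe. In $\mathcal B$ we have $E<0$ and $S>0$, so $V$ decreases by
(\ref{GV}), and no further sonic point or shock can occur.

Thus the solution is in $\mathcal L$ with $V^2\ge w$, or in $\mathcal B$ with
$V^2<w$. In both cases $E\le0$ between break points, and $0<b\le1$, $Q\le3$,
$\Gamma\le1$. By (\ref{GV}), (\ref{mono}), (\ref{boost}) and (\ref{monoshock}),
neither $\Gamma$ nor $Q\Gamma^n$ can decrease inward. Hence
\begin{equation}
\Gamma\ge\Gamma_\infty,\qquad 3\ge Q\ge Q\Gamma^n\ge3\Gamma_\infty^n .
\label{bounds}
\end{equation}
At the point where $S=0$,
\[
b=\frac{1-w}{2(1+w)}\chi,\qquad g=\frac{1+3w}{2(1+w)}\chi,\qquad
Q=\frac{2\chi^2}{1+w}.
\]
If $\chi\le1$ there, (\ref{bounds}) gives $\Gamma_\infty^n\le2/[3(1+w)]$. If
$\chi>1$, then $V^2\ge w$, while $Q\le3$ gives $\chi^2\le3(1+w)/2$. Therefore
\[
\frac1{\Gamma^2}-1=\frac{V^2(1-b^2)}{g^2}
=V^2\,\frac{4(1+w)^2\chi^{-2}-(1-w)^2}{(1+3w)^2}
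\ge\frac{w(5-w)}{3(1+3w)} ,
\]
and (\ref{bounds}) gives $\Gamma_\infty^2\le3(1+3w)/(3+14w-w^2)$. Either
conclusion contradicts $\Gamma_\infty>\Gamma_*$. So $b>0$ until the solution
becomes safe, if it ever does, and Step 2 applies afterwards.

\medskip\noindent\emph{Step 4. Negative mass.} Suppose $m$ falls to zero. At
that point $\Gamma>|U|$, because $\Gamma\ge0$ and $\Gamma^2=1+U^2$. While
$m\le0$ we have $\Gamma^2\ge1+U^2$. So $\Gamma$ cannot change sign, either
continuously or by the boost (\ref{boost}). Then $D_sm>0$, the mass stays
negative further in, and $U+\Gamma>0$. This completes the proof.

\medskip
We draw two conclusions. First, a self-similar black hole cannot be attached to
a flat Friedmann universe by a front of any speed. For a perfect fluid this
closes the range between $1.39$ and $\sqrt3$ sound horizons left open in [15].
The reason can be seen in (\ref{boost}). The shock which reaches the larger
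reservoir also drives it outward faster than the escape velocity.

Second, the exclusion holds for a finite range of overdensities. For radiation
the entries in (\ref{thr}) are $27/34$ and $2^{-1/3}$, of which the first is
larger. Self-similar growth therefore requires
\begin{equation}
\Gamma_\infty^2\le\frac{27}{34},\qquad\text{that is,}\qquad C\ge\frac7{51},
\end{equation}
on arbitrarily large scales. Other values, from (\ref{comp}) and (\ref{thr}),
are given in Table-1.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$w$ & $0.1$ & $0.2$ & $1/3$ & $0.5$ & $0.8$\\ \hline
$\Gamma_*^2$ & $0.926$ & $0.863$ & $0.794$ & $0.769$ & $0.752$\\ \hline
$C_*$ & $0.046$ & $0.088$ & $0.137$ & $0.160$ & $0.181$\\ \hline
\end{tabular}
\caption{Self-similar growth is impossible for compaction below $C_*$.}
\end{table}

\noindent\textbf{CASE-II} $(M\ll t)$

\medskip
We now take $w=1/3$, drop self-similarity and expand in $\epsilon=M/t$. This
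part is a matched asymptotic expansion and not a theorem. We assume that the PBH
arose from a localized disturbance, that the sound pulse of its formation has
left, and that no sound comes in at order $\epsilon$. Put $T=\rho^{1/4}$ and
$T_b=\rho_b^{1/4}$. We use comoving time with $N=T_b/T$, as in [17], and $M$ is
the mass of the apparent horizon.

For $R\ll t$, the gravity of the radiation and the variation of $M$ enter only
at order $\epsilon^2$. So $\Gamma^2=1-2M/R+U^2$, and (\ref{MS}) gives
\begin{equation}
D_s(T\Gamma)=-\frac TN\,\partial_tU\big|_R .
\end{equation}
At leading order $U$ is the steady velocity, which does not depend on the
ambient density. Hence $\partial_tU=O(\epsilon^2/M)$, and $B=T\Gamma$ is a
function of $t$ alone through first order.

To find $B$ we use linear theory for $R\gg M$. Let $\eta$ be conformal time,
$a\propto\eta$ the scale factor and $x=R/a$. The comoving curvature
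perturbation obeys
$\partial_\eta(a^2\partial_\eta\zeta)=\frac13a^2\nabla^2\zeta$ [21], with
$\Gamma=1+x\partial_x\zeta$ and $\delta T/T=-\eta\partial_\eta\zeta$. The
outgoing solution is $\zeta=F(\eta-\sqrt3x)/ax$. For small $x$,
\begin{equation}
\Gamma=1-\frac FR+\dots,\qquad
\frac{\delta T}T=\frac{F-\eta F_\eta}R
-\frac{\sqrt3\,(F_\eta-\eta F_{\eta\eta})}a+\dots
\label{outer}
\end{equation}
In the overlap $M\ll R\ll t$ the inner flow has $U\simeq HR-O(M^2/R^2)$, so
$\Gamma-1$ has no constant term of order $\epsilon$. Matching its $1/R$ term
gives $F=M+O(M^2/t)$. As $\dot M=O(\epsilon^2)$ and $a\eta=2t$, the constant
term of $\delta T/T$ in (\ref{outer}) is $O(\epsilon^2)$. Thus $B=T_b$ and
$N=\Gamma$ through first order.

The inward entropy flux is proportional to
$J=4\pi R^2T^3|U|=4\pi R^2T_b^3|U|/\Gamma^3$. The steady flow [4,5] has its
sonic point at $R=3M$, with $U^2=1/6$ and $\Gamma^2=1/2$. At that radius
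$|U|/\Gamma^3$ is stationary with respect to $U$. A regular first-order change
of $U$ therefore leaves
\begin{equation}
J(3M)=24\sqrt3\,\pi M^2T_b^3 .
\end{equation}
Since $\dot T_b=-HT_b$, conservation of entropy gives, to first order,
\begin{equation}
\partial_RJ=\partial_t\Big(\frac{4\pi R^2T^3}\Gamma\Big)
=-\frac{3HJ}{\Gamma|U|} .
\end{equation}
By (\ref{MS}) the mass flux is $\partial_tm|_R=\frac43BJ$. At $R=2M$ we get
\begin{equation}
\dot M=3\sqrt3\,\frac{M^2}{t^2}\,(1+H\Delta),\qquad
\Delta=3\int_{2M}^{3M}\frac{dR}{\Gamma|U|} ,
\label{Delta}
\end{equation}
where the integral is taken on the steady flow.

Put $X=\sqrt3|U|/\Gamma$ and $y=3M/R$. The steady flow has $\Gamma^2=X/2y^2$
and $X(3-X^2)=2y^2(3-2y)$, so $\Delta=18\sqrt3M\int_1^{3/2}X^{-2}dy$. The
substitution $X-1=\lambda(y-1)$ solves the cubic:
\[
y=1+\frac{3(\lambda^2-2)}{4-\lambda^3},\qquad
X=\frac{2(\lambda-1)^2(\lambda+2)}{4-\lambda^3},\qquad
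\sqrt2\le\lambda\le2\sqrt3-2 .
\]
With $q=\lambda-1$ we then have
\begin{align*}
\frac\Delta M&=\frac{27\sqrt3}2\int\frac{q^4+4q^3+3}{q^4(q+3)^2}\,dq\\
&=\frac{27\sqrt3}2\left[-\frac1{9q^3}+\frac1{9q^2}-\frac1{9q}
+\frac8{27(q+3)}+\frac{32}{81}\ln\frac q{q+3}
\right]_{\sqrt2-1}^{2\sqrt3-3}.
\end{align*}
Comparing (\ref{Delta}) with (\ref{rate}), the efficiency is
\begin{equation}
f=2\sqrt3\,\Big[1+c_1\frac Mt+o\Big(\frac Mt\Big)\Big],
\label{f}
\end{equation}
\begin{equation}
c_1=\frac\Delta{2M}=4\sqrt6-4-\sqrt3
+\frac8{\sqrt3}\ln\frac{(2-\sqrt3)(4+3\sqrt2)}2\simeq4.524 .
\end{equation}

The correction does not depend on the profile from which the PBH formed. It is
positive because the entropy stored between the sonic point and the horizon is
released as the universe cools. Its value refers to comoving time, and another
slicing would shift it. The fits of [17] use this time and the range
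$\dot M/HM\lesssim0.1$, in which (\ref{f}) runs from $3.46$ to $3.61$. The
correction thus has the sign and order of the reported excess, although it does
not by itself reach the largest fitted value, $3.75$.

\section{CONSTRAINTS ON PBH}
Let $t_i$ be a time from which (\ref{f}) applies, so that $\gamma=M_i/t_i\ll1$.
Integrating $d(1/M)/dt=-3f/2t^2$ replaces (\ref{old}) by
\begin{equation}
\frac{M_i}{M_{max}}=1-3\sqrt3\,\gamma-\frac{3\sqrt3}2c_1\gamma^2+o(\gamma^2).
\label{new}
\end{equation}
The lifetime is multiplied by $(M_{max}/M_i)^3$.

The PBHs evaporating at the present time $t_0$ have
$M_{max}=(3\alpha t_0)^{1/3}$, and the $\gamma$-ray background limits their
density. If they hold a fraction $\beta$ of the energy at $t_i$, that density
is proportional to $\beta\,(M_{max}/M_i)\,t_i^{-1/2}$. At fixed $\gamma$ and
$M_{max}$ we have $t_i\propto M_i$. Accretion therefore multiplies the upper
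bound on $\beta$ by $(M_i/M_{max})^{3/2}$. These factors are listed in Table-2.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\gamma$ & $M_{max}/M_i$, $f=2\sqrt3$ & $M_{max}/M_i$, eq.~(\ref{new})
& lifetime & bound on $\beta$\\ \hline
$0.01$ & $1.055$ & $1.056$ & $1.18$ & $0.92$\\ \hline
$0.02$ & $1.116$ & $1.122$ & $1.41$ & $0.84$\\ \hline
$0.03$ & $1.185$ & $1.200$ & $1.73$ & $0.76$\\ \hline
\end{tabular}
\caption{Effect of accretion after $t_i$. The last two columns are ratios to
the values without accretion.}
\end{table}

Equation (\ref{new}) should not be extrapolated to its zero. That would
describe growth along $M\propto t$, which CASE-I excludes.

\section{DISCUSSION AND CONCLUSION}
A constant accretion efficiency predicts an arbitrarily long lifetime near a
critical point, which is $f=2/3$ in [3]. We have proved that the self-similar
solution behind this prediction has no counterpart in a flat Friedmann fluid
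universe, whether or not shocks form. This holds for every $0<w<1$, and for
radiation it continues to hold until a compaction of at least $7/51$ is
supplied on all large scales. The proof rests on the quantity $Q\Gamma^n$,
which in the overdense flow is monotonic both in smooth regions and across
shocks. Well inside the horizon, the adjustable efficiency is replaced by
(\ref{f}), which has no free parameter.

These results have limits. The threshold (\ref{thr}) is sufficient for the
exclusion, and we do not claim that it is sharp. We have not proved that every
large PBH reaches a finite mass, since a flow which never approaches
self-similarity lies outside the theorem. Equation (\ref{f}) is an asymptotic
result without a rigorous error bound. Both parts assume spherical symmetry and
a perfect fluid, so they apply to the tightly coupled plasma and not to
free-streaming particles.

\section*{REFERENCES}
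\noindent
[1] Ya. B. Zel'dovich and I. D. Novikov, Sov. Astron. \textbf{10}, 602 (1967).\\{}
[2] S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).\\{}
[3] B. Nayak and L. P. Singh, Pramana \textbf{76}, 173 (2011), arXiv:0905.3243.\\{}
[4] F. C. Michel, Astrophys. Space Sci. \textbf{15}, 153 (1972).\\{}
[5] E. Babichev, V. Dokuchaev and Yu. Eroshenko, Phys. Rev. Lett. \textbf{93},
021102 (2004).\\{}
[6] S. Das, M. R. Haque, J. Kalita, R. Karmakar and D. Maity, arXiv:2505.15419.\\{}
[7] M. R. Haque, R. Karmakar and Y. Mambrini, arXiv:2601.16717.\\{}
[8] D. Kranas, E. Bougioukoglou and V. Vennin, arXiv:2612.03606.\\{}
[9] B. J. Carr and S. W. Hawking, Mon. Not. R. Astron. Soc. \textbf{168}, 399
(1974).\\{}
[10] G. V. Bicknell and R. N. Henriksen, Astrophys. J. \textbf{225}, 237 (1978).\\{}
[11] T. Harada, H. Maeda and B. J. Carr, Phys. Rev. D \textbf{74}, 024024 (2006).\\{}
[12] B. J. Carr and A. Yahil, Astrophys. J. \textbf{360}, 330 (1990).\\{}
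[13] B. J. Carr and A. A. Coley, Phys. Rev. D \textbf{62}, 044023 (2000);
M. Goliath, U. S. Nilsson and C. Uggla, Class. Quant. Grav. \textbf{15}, 2841
(1998).\\{}
[14] B. J. Carr, T. Harada and H. Maeda, Class. Quant. Grav. \textbf{27}, 183101
(2010), arXiv:1003.3324.\\{}
[15] D. S. Kallifatides, T. Papanikolaou and E. N. Saridakis, arXiv:2601.18708.\\{}
[16] E. Babichev, V. Dokuchaev and Yu. Eroshenko, arXiv:1811.07189.\\{}
[17] A. Escriv\`a, Phys. Dark Univ. \textbf{27}, 100466 (2020), arXiv:1907.13065.\\{}
[18] Z. Ning, R.-G. Cai, S.-J. Wang and C.-M. Yoo, arXiv:2608.13206.\\{}
[19] C. W. Misner and D. H. Sharp, Phys. Rev. \textbf{136}, B571 (1964).\\{}
[20] M. E. Cahill and A. H. Taub, Commun. Math. Phys. \textbf{21}, 1 (1971).\\{}
[21] V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep.
\textbf{215}, 203 (1992).
\end{document}
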